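# Approximating the p-radius of discrete-time switching systems in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which exponents the p-radius of a switching system, the growth rate of the p-th moment of its state, can be approximated in polynomial time. For every fixed rational $p>0$, we give a randomized algorithm that returns an estimate in $[\rho_p,(1+r)\rho_p]$ in time polynomial in the size of the system and in $1/r$. The dimension is part of the input, the matrices are arbitrary, and the switching may be driven by a weighted automaton. The algorithm maintains a multinorm, with one function per node, and compresses it at every step. We also show that accuracy given in binary is #P-hard to reach unless $p$ is an even integer. Under the randomized Exponential Time Hypothesis, the degree of the polynomial must grow linearly with $p$, and the joint spectral radius ($p=\infty$) has no polynomial-time approximation within any constant factor.

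## 1 Introduction

We begin with an example. A plant is controlled over a network that loses packets at random, so that its state obeys
$$x_{t+1}=A_{\sigma(t)}x_t,$$
where the mode $\sigma(t)$ is produced by a finite Markov chain. Whether $\mathbb E|x_t|^2$ decays can be read from the spectral radius of a single matrix. This test may be too demanding: rare bursts of losses can make the second moment diverge while $\mathbb E|x_t|$ tends to zero. For the first moment no such formula is available, and the definition involves exponentially many matrix products.

We use the following model. An *automaton* is a directed graph $\mathbf G(V,E)$ with $N_V$ nodes and $N_E$ edges. Each edge $e=(v,w,\sigma)$ has a rational weight $\pi_e>0$ and a label $\sigma$, which points to a matrix of $\mathbf\Sigma=\{A_1,\dots,A_N\}\subset\mathbb Q^{n\times n}$. For a path $q$, let $\pi_q$ be the product of its weights and $A_q$ the product of its matrices, the first edge acting first. The *p-radius* of the system $S(\mathbf G,\mathbf\Sigma)$ is
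$$\rho_p(S)=\lim_{t\to\infty}W_t^{1/(pt)},\qquad W_t=\sum_{q\text{ of length }t}\pi_q\|A_q\|^p. \tag{1}$$
Since $W_t$ is submultiplicative, the limit exists and equals the infimum over $t\ge1$.

When the weights are the transition probabilities of an irreducible chain, $\rho_p<1$ means that the p-th moment decays exponentially. *Uniform switching* is the case of one node with $N$ loops of weight $1/N$. We write $\rho_\infty$ for the (constrained) joint spectral radius, $\lim_t\max_q\|A_q\|^{1/t}$.

The p-radius originates in the regularity theory of wavelets [11, 23]. It is also known as the matrix pressure or the generalized Lyapunov exponent, up to normalization. For even integers $p$, it is obtained from the spectral radius of a sum of Kronecker powers [23, 29]. The same holds for all integers $p\ge1$ if the matrices are nonnegative.

Jungers and Protasov [12] raised the question of the complexity of the remaining cases. They proved hardness when $p$ grows with the input, and gave converging sequences of bounds. Further bounds appear in [21]. Morris showed that $\rho_p$ is computable for all $p>0$ [19], and gave a rapidly converging method for positive and dominated matrices [20]. Monte Carlo resampling is used in practice [27].

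For $p=\infty$, approximation is NP-hard when the accuracy is part of the input [26]. For fixed accuracy, the schemes of [3, 22] take quasi-polynomial time, and that of [3] is polynomial when $N$ is fixed too.

To the best of our knowledge, two questions remained open.

* Can $\rho_p$ be approximated in time polynomial in the size of the system and in the inverse accuracy, for any $p$ that is not an even integer, for instance $p=1$?
* Can $\rho_\infty$ be approximated to a fixed accuracy in polynomial time?

We answer both. Let $L$ be the bit size of the system.

**Theorem 1.1.** *There is a randomized algorithm which, given $S$, an exponent $p=p_1/p_2$ with positive integers $p_1,p_2$, and $r\in(0,1)$, returns with probability at least $3/4$ a rational number in $[\rho_p(S),(1+r)\rho_p(S)]$. It uses*
$$\big((2n)^p\,L\,p_1p_2/r\big)^{O(1)}$$
*bit operations, where the implied constant is absolute.*

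The randomized Exponential Time Hypothesis (rETH) states that, for some $\delta>0$, no bounded-error algorithm solves 3-SAT on $m$ variables in time $O(2^{\delta m})$.

**Theorem 1.2.** *The following hold already for uniform switching.*

1. *Let $p>0$ be rational and not an even integer. Approximating $\rho_p$ within a factor $1+r$, with $r$ given in binary, is #P-hard for pairs of matrices.*
2. *Assume rETH. There is $c>0$ such that, for all large $p$, no algorithm approximates $\rho_p$ within a factor $1+1/p$ in time $O(n^{cp})$, even for pairs of 0–1 matrices. The same holds for approximating $\rho_\infty$ within this factor.*
3. *Assume rETH. For every $\Gamma>1$ there is $c>0$ such that no algorithm approximates $\rho_\infty$ within a factor $\Gamma$ in time $O(n^{c\log n})$, even for at most $n$ matrices with 0–1 entries.*

Items 1 and 2 show that the dependence on $r$ and on $p$ in Theorem 1.1 has the right form. Items 2 and 3 match the running time $n^{O(\log N/r)}$ of [3], up to the constant in the exponent.

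Our starting point is the work of Philippe, Essick, Dullerud and Jungers [22] on $\rho_\infty$. They attach one norm to each node of the automaton, and replace each norm by one with a short description, at a loss that does not depend on the norm. Their replacements are ellipsoids, and the loss is $\sqrt n$. For finite $p$, the relevant norms are weighted sums of p-th powers of linear forms, and these have short descriptions at a loss of only $1+\varepsilon$. The replacement can therefore be repeated at every time step. We then use one ellipsoid per node to prove that polynomially many steps suffice.

Several tools are borrowed. Shortening such sums by sampling goes back to [25, 4], with algorithms in [7, 5]. Compressing a finite sum after each layer is a familiar device, used for instance for total variation distances in [9]. We claim no novelty for either. Other sources are credited where they are used.

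Section 2 characterizes $\rho_p$ by multinorms and bounds the horizon. Section 3 presents the algorithm, and Section 4 proves Theorem 1.2. Section 5 gives an example.

**Notations.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the induced matrix norm, and $\mathbf e_i$ for the canonical basis vectors. Throughout,
$$s=\min(p,1),\qquad d=nN_V.$$
Comparison with the Frobenius norm shows that decreasing the absolute values of the entries of an $n\times n$ matrix multiplies its norm by at most $\sqrt n$.

## 2 Lyapunov functions for the p-radius

We adapt the multinorms of [22] by summing over the outgoing edges of a node.

**Definition 1.** A *p-multinorm* is a family $F=\{F_v,\ v\in V\}$ of continuous functions on $\mathbb R^n$, positive away from the origin, with $F_v(cx)=|c|^pF_v(x)$. Put
$$(\mathcal LF)_v(x)=\sum_{e=(v,w,\sigma)\in E}\pi_e\,F_w(A_\sigma x). \tag{2}$$
The *value* of $F$ is the least $\gamma\ge0$ such that $\mathcal LF\le\gamma^pF$ at every node. We call $F$ *subadditive* if each $F_v^{s/p}$ is subadditive.

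We also apply $\mathcal L$ to families that are merely nonnegative. It is linear and order preserving, and $(\mathcal L^tF)_v(x)$ is the sum of $\pi_qF_w(A_qx)$ over the paths $q$ of length $t$ leaving $v$, where $w$ is the endpoint of $q$.

The next statement is the counterpart of [22, Proposition 2.2]. For one node and $p\ge1$, see [24].

**Proposition 2.1.** *The value of any p-multinorm is at least $\rho_p(S)$. For every $\gamma>\rho_p(S)$, there is a subadditive p-multinorm with value at most $\gamma$.*

*Proof.* Let $F$ have value $\gamma$. Each $F_v$ lies between two positive multiples of $|\cdot|^p$. Evaluate $\mathcal L^tF\le\gamma^{pt}F$ at all nodes and all vectors $\mathbf e_i$, and sum. This gives $W_t=O(\gamma^{pt})$.

Conversely, let $H_v(x)=|x|^p$ and $F=\sum_{t\ge0}\gamma^{-pt}\mathcal L^tH$. By (1), the series converges uniformly on the unit sphere. We have $F=H+\gamma^{-p}\mathcal LF$, so the value is at most $\gamma$. Subadditivity follows from Minkowski's inequality if $p\ge1$, and from $|x+y|^p\le|x|^p+|y|^p$ if $p\le1$. ∎

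### 2.1 Multinorms and the rate of convergence

The multinorm just constructed may be very far from Euclidean, so it does not directly control the convergence in (1). We will shrink its distortion. This requires a perturbation estimate, proved in the Annex.

For a family $X=(X_e)_{e\in E}$ of matrices, write
$$[X]_t=\Big(\sum_{q\text{ of length }t}\pi_q\|X_q\|^p\Big)^{1/p}.$$

**Lemma 2.2.** *Let $C\ge1$. If $[X]_t\le C\lambda^t$ for all $t\ge1$ and $[Y]_1\le\xi$, then*
$$[X\pm Y]_t\le C\big(\lambda^s+(C\xi)^s\big)^{t/s}\qquad\text{for all }t\ge1.$$

For the joint spectral radius, uniform bounds of the following kind were asked for by Epperlein and Wirth [8], and norms of controlled distortion are used by Colbrook and Stepaniants [6] in their work on its Hölder continuity. The theorem below is an analogue for $0<p<\infty$, with explicit dependence on the dimension.

**Theorem 2.3.** *Assume $\rho=\rho_p(S)>0$, and let $\alpha=W_1^{1/p}/\rho\ge1$. For all $T\ge1$,*
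$$\rho^T\le W_T^{1/p}\le\big(\alpha\,(3Td^6)^{1/s}\big)^d\,\rho^T. \tag{3}$$

*Proof.* The left inequality follows from submultiplicativity. For the right one, fix $\gamma>\rho$ and take $F$ from Proposition 2.1.

*Step 1: one ellipsoid per node.* Choose $x_1,\dots,x_n$ in the compact set $\{F_v\le1\}$ so as to maximize $|\det(x_1,\dots,x_n)|$. Write $x=\sum_iy_ix_i$. Maximality gives $\max_i|y_i|\le F_v(x)^{1/p}$, and subadditivity gives $F_v(x)^{s/p}\le\sum_i|y_i|^s$. Hence
$$n^{-1/2}|y|\le F_v(x)^{1/p}\le n^{1/s}|y|.$$

By the singular value decomposition, an orthogonal change of coordinates at the node $v$ gives $|y|=|D_vx|$, with $D_v=\operatorname{diag}(\delta_{v,1},\dots,\delta_{v,n})$ positive. Let $A_e$ be the matrix of the edge $e$ in these coordinates. The norms $\|A_q\|$ are unchanged.

For $e$ from $v$ to $w$, put $B_e=D_wA_eD_v^{-1}$. The inequality $\mathcal L^tF\le\gamma^{pt}F$ gives, for each $v$ and $j$,
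$$\sum_{q\text{ of length }t\text{ from }v}\pi_q|B_q\mathbf e_j|^p\le(n^{2/s}\gamma^t)^p.$$
We sum over $v$ and $j$ and use $\|B_q\|\le\sqrt n\max_j|B_q\mathbf e_j|$. This yields
$$[B]_t\le d^{4/s}\gamma^t. \tag{4}$$

*Step 2: shrinking the large gaps.* Let $g=\alpha(2Td^6)^{1/s}$. Sort the $d$ numbers $\delta_{v,i}$ in increasing order, and cut the list into groups wherever the ratio of two consecutive numbers exceeds $g$. Define positive numbers $\delta'_{v,i}$ by replacing each such ratio by $g$ and keeping the other consecutive ratios. Then:

* the largest $\delta'$ is at most $g^{d-1}$ times the smallest;
* $\theta=\delta'/\delta$ is constant on each group, and decreases from one group to the next.

Let $D'_v$ and $B'_e=D'_wA_eD_v'^{-1}$ be the corresponding matrices.

Call the entry $(i,j)$ of a matrix from $v$ to $w$ *descending* if $\delta_{w,i}$ lies in a lower group than $\delta_{v,j}$. Write $B=U+Y$ and $B'=U'+Y'$, where $Y$ and $Y'$ contain exactly the descending entries. These entries are at most $1/g$ times those of $A_e$ in absolute value. Therefore
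$$[Y]_1,\ [Y']_1\le\xi:=d\alpha\rho/g,\qquad\text{and}\qquad(d^{5/s}\xi)^s\le\frac{\gamma^s}{2T}. \tag{5}$$

*Step 3: comparing products.* By (4), (5) and Lemma 2.2,
$$[U]_t\le d^{4/s}\gamma^t\big(1+\tfrac1{2T}\big)^{t/s}.$$
The descending entries of a product $U_q$ vanish. If $q$ goes from $v$ to $w$, each remaining entry of $U'_q$ is that of $U_q$ multiplied by $\theta_{w,i}/\theta_{v,j}\le1$. Hence $[U']_t\le\sqrt n\,[U]_t$. A second application of Lemma 2.2 gives
$$[B']_T\le d^{5/s}\gamma^T\big(1+\tfrac1T\big)^{T/s}\le(3d^5)^{1/s}\gamma^T.$$
Finally, $\|A_q\|\le g^{d-1}\|B'_q\|$. Letting $\gamma\to\rho$ proves (3). ∎

**Corollary 2.4.** *There is an absolute constant $C$ such that, for every integer $T\ge C(dL/(sr))^2$,*
$$\rho_p(S)\le W_T^{1/(pT)}\le e^{r/16}\rho_p(S).$$

*Proof.* Let $K_{t,v}$ be the common kernel of the products $A_q$ over the paths of length $t$ leaving $v$, with $K_{0,v}=\{0\}$. These subspaces increase with $t$, and those at time $t$ determine those at time $t+1$. Their dimensions sum to at most $d$, so they are constant for $t\ge d$.

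If $K_{d,v}=\mathbb R^n$ for all $v$, then $W_T=0=\rho_p$ and we are done. Otherwise there is a nonzero product of every length $t$. It has an entry of absolute value at least $\Delta^{-t}$, where $\Delta$ is the least common denominator of the entries of $\mathbf\Sigma$. Thus $\rho_p\ge(\min_e\pi_e)^{1/p}/\Delta$, and $\ln\alpha=O(L/s)$.

By (3), it remains to check that
$$\frac dT\Big(\ln\alpha+\frac1s\ln(3Td^6)\Big)\le\frac r{16}.$$
Since $d\le\sqrt T$, we have $\ln(3Td^6)=O(\sqrt T)$, so this holds for $C$ large. ∎

## 3 Approximation algorithm for the p-radius

We now estimate $W_T$ without enumerating the paths.

**Definition 2.** A *p-form with $R$ rows* is a function
$$F(x)=\sum_{j=1}^R\omega_j|a_j^\top x|^p,$$
stored as a list of rational vectors $a_j$ and positive rational weights $\omega_j$.

If every $F_w$ is a p-form, then so is $(\mathcal LF)_v$. Its list is obtained by concatenation over the outgoing edges, so the number of rows may be multiplied by $N_E$ at each step. We show how to undo this growth. Zero rows are always discarded, and empty lists need no treatment.

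### 3.1 Bases of large volume

The following is the barycentric spanner construction of [2], with weights.

**Lemma 3.1.** *Let $b_j=\omega_j^{1/p}a_j$. In time polynomial in $p_1$, $p_2$ and the bit size of the list, one can select a basis of their span among the $b_j$, in which every $b_j$ has all its coordinates in $[-2,2]$.*

*Proof.* Start from any basis, and write $a_j=\sum_ic_{ji}a_i$ in terms of its members. If $|c_{ji}|^p\omega_j>2^p\omega_i$ for some $i,j$, replace $i$ by $j$. After raising both sides to the power $p_2$, this test is an exact rational comparison.

Each exchange more than doubles the volume spanned by the selected $b_i$. This volume equals $\prod_i\omega_i^{1/p}$ times the square root of a nonzero rational Gram determinant. Its logarithm is thus polynomially bounded in absolute value, and so is the number of exchanges. ∎

### 3.2 Compressing a p-form

We give a self-contained version of row sampling that covers all $p>0$ and uses exact arithmetic. It samples according to sensitivity bounds, as in [17]. These bounds come from removing bases one after the other, as is done with spanning forests in graph sparsification.

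Given a p-form with $R$ rows and $\varepsilon,\delta\in(0,1)$, let $\kappa=(2n)^p$. Let $\eta$ be the largest power of $1/2$ such that
$$R^2(p+1)\kappa\,\eta^s\le\varepsilon/8. \tag{6}$$
Let $K$ be an integer between $K_0$ and $2K_0$, where
$$K_0=10\,\kappa\,\varepsilon^{-2}\big(n\ln(3/\eta)+\ln(4/\delta)\big).$$

**Definition 3 (Compression).**

1. Select a set of rows $J_1$ by Lemma 3.1 and remove it. Select $J_2$ among the remaining rows in the same way, and continue until no row is left.
2. For $j\in J_l$, let $u_j$ be the smallest number in $\{1,\frac12,\frac14,\dots\}$ that is at least $\min(1,K/l)$.
3. Keep each row $j$ independently with probability $u_j$, and give it the weight $\omega_j/u_j$.

**Lemma 3.2.** *With probability at least $1-\delta$, the compressed form $\tilde F$ has at most $4nK(1+\ln R)/\delta$ rows and satisfies*
$$(1-\varepsilon)F(x)\le\tilde F(x)\le(1+\varepsilon)F(x)\qquad\text{for all }x\in\mathbb R^n.$$

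*Proof.* Each $J_l$ has at most $n$ elements, and $u_j\le2K/l$ on $J_l$. The expected number of rows is thus at most $2nK(1+\ln R)$. By Markov's inequality, the size bound fails with probability at most $\delta/2$.

Write $f_j(x)=|b_j^\top x|^p$. A row $j\in J_l$ was present when each of $J_1,\dots,J_l$ was selected. Lemma 3.1 gives $f_j\le\kappa\max_{i\in J_{l'}}f_i$ for every $l'\le l$. Summing over $l'$, we get
$$f_j(x)\le\kappa F(x)/l.$$

Fix $x$ with $F(x)=1$. Rows with $u_j=1$ contribute a constant to $\tilde F(x)$. Every other row contributes an independent variable with mean $f_j(x)$ and values in $[0,\kappa/K]$. The total variance is at most $\kappa/K$, and Bernstein's inequality gives
$$\mathbb P\big(|\tilde F(x)-1|>\varepsilon/2\big)\le2\exp\Big(-\frac{\varepsilon^2K}{10\kappa}\Big). \tag{7}$$

It remains to treat all $x$ at once. Both forms depend only on the vector $y=(b_i^\top x)_{i\in J_1}$. In these coordinates $f_j=|c_j^\top y|^p$, where the entries of $c_j$ lie in $[-2,2]$. By homogeneity, it suffices to consider the surface $\max_i|y_i|=1$, on which $F\ge1$.

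The grid of mesh $\eta$ on this surface has at most $(3/\eta)^n$ points. By (7) and homogeneity, with probability at least $1-\delta/2$ we have $|\tilde F-F|\le\varepsilon F/2$ at all of them.

Moving $y$ to a nearest grid point changes each $f_j$ by at most $(p+1)\kappa\eta^s$. Since $1/u_j\le R$, inequality (6) shows that $F$ and $\tilde F$ each change by at most $\varepsilon/8$. On the whole surface, therefore,
$$|\tilde F-F|\le\frac\varepsilon2\Big(F+\frac\varepsilon8\Big)+\frac\varepsilon4\le\varepsilon F.\qquad∎$$

### 3.3 The approximation scheme

*Proof of Theorem 1.1.* We may round $r$ down to a power of $1/2$. Take the least $T$ allowed by Corollary 2.4, enlarging $C$ so that also $T\ge32\ln n/(sr)$. Put
$$\varepsilon=sr/32,\qquad\delta=1/(4TN_V).$$
The algorithm is as follows.

1. Set $F^0_v(x)=\sum_i|x_i|^p$ at every node.
2. For $t=0,\dots,T-1$ and every node $v$, let $F^{t+1}_v$ be the compression of $(\mathcal LF^t)_v$. Stop and return $0$ if it exceeds the size bound of Lemma 3.2.
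3. Let $\tilde Z=\sum_v\sum_iF_v^T(\mathbf e_i)$. Compute $\tilde Z^{1/(pT)}$ within a factor $e^{\pm r/16}$, multiply it by $1+r/3$, and return the result.

*Correctness.* Conditionally on the past, each compression fails with probability at most $\delta$. Hence all of them succeed with probability at least $3/4$. In that case, since $\mathcal L$ is linear and order preserving, induction gives
$$(1-\varepsilon)^t\mathcal L^tF^0\le F^t\le(1+\varepsilon)^t\mathcal L^tF^0.$$
So $\tilde Z$ lies between $(1-\varepsilon)^TZ$ and $(1+\varepsilon)^TZ$, where
$$Z=\sum_{q\text{ of length }T}\pi_q\sum_{i,j}|(A_q)_{ij}|^p,\qquad n^{-p}W_T\le Z\le n^2W_T.$$

After taking $(pT)$-th roots there are four sources of error: the compressions, the passage from $Z$ to $W_T$, Corollary 2.4, and the final rounding. Each costs a factor between $e^{-r/16}$ and $e^{r/16}$. As $e^{r/4}\le1+r/3$ and $(1+r/3)^2\le1+r$, the output lies in $[\rho_p,(1+r)\rho_p]$. This includes the case $\rho_p=0$, where $\tilde Z=0$.

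*Complexity.* Even without compression, no list has more than $nN_E^T$ rows, so $\ln R=O(TL)$ throughout. The size bound of Lemma 3.2 is therefore polynomial in $(2n)^p$, $L$, $p_1p_2$ and $1/r$. Before compression, a list is at most $N_E$ times longer.

Every stored vector is a row of a product $A_q$ of length at most $T$. Its weight is $\pi_q$ times at most $T$ powers of two, each at most $nN_E^T$. All stored numbers thus have polynomial bit size, and Lemma 3.1 bounds the cost of each compression. The sampling probabilities are powers of $1/2$, so fair coins suffice.

Finally, $\tilde Z$ is a sum of polynomially many nonnegative terms $\omega|a|^p$ with $\omega$ and $a$ rational. It can be evaluated to the required relative precision in polynomial time. ∎

Taking the median of independent runs makes the failure probability exponentially small. We record one application outside control.

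**Corollary 3.3.** *Fix a rational $p>0$ with $p\ne1$. The Rényi entropy rate of order $p$ of a stationary hidden Markov model, with rational parameters and an irreducible hidden chain, can be approximated within $\pm r$ in randomized time polynomial in its size and in $1/r$.*

*Proof.* Let $(A_\sigma)_{ji}$ be the probability of moving from $i$ to $j$ while emitting $\sigma$. A word $q$ has probability $\mathbf 1^\top A_q\nu$, where the stationary vector $\nu$ is positive. This is comparable to $\|A_q\|$, uniformly in $q$. The entropy rate is therefore $\frac p{1-p}\ln\rho_p$, for the system with one node and unit weights. ∎

## 4 Limits of approximation

### 4.1 The cyclic lift

All our reductions use a periodic automaton. We fold it into block matrices, in the manner of the Kronecker lift of [16, 28].

**Definition 4.** Let $u,z\in\mathbb Q^D$, and let $M_{i,\sigma}\in\mathbb Q^{D\times D}$ for $1\le i\le k$ and $1\le\sigma\le N$. Put
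$$h(\sigma_1,\dots,\sigma_k)=z^\top M_{k,\sigma_k}\cdots M_{1,\sigma_1}u.$$
The *cyclic lift* consists of $N$ matrices $A_\sigma$ on $(\mathbb R^D)^k$. The matrix $A_\sigma$ maps block $i$ to block $i+1$ by $M_{i,\sigma}$ for $i<k$, and maps block $k$ to block $1$ by $uz^\top M_{k,\sigma}$.

**Lemma 4.1.** *Under uniform switching, the cyclic lift satisfies*
$$\rho_p^{\,pk}=N^{-k}\sum|h|^p,\qquad\rho_\infty^{\,k}=\max|h|,$$
*where the sum and the maximum run over all $N^k$ words.*

*Proof.* A product of length $t$ has at most one nonzero block in each block row and block column. Each such block is a matrix of bounded norm multiplied by values of $h$, taken on disjoint groups of $k$ consecutive labels. The number of these groups lies between $t/k-2$ and $t/k$. Since disjoint groups are independent, this gives the upper bounds.

For $t=jk$, the block $(1,1)$ maps $u$ to $u$ times the product of $j$ such values. This gives the lower bounds. ∎

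An instance of Subset Sum consists of integers $c_1,\dots,c_\ell,\tau$. A solution is a vector $x\in\{0,1\}^\ell$ with $c^\top x=\tau$. Counting the solutions is #P-hard.

### 4.2 High accuracy

The next argument extracts a count from the singularity of $|\cdot|^p$ at the origin. For $p=1$, related hardness results are known for total variation distances [15].

*Proof of Theorem 1.2, item 1.* For rational $\theta$, take $k=\ell$, labels $\sigma\in\{0,1\}$, and
$$M_{i,\sigma}=\begin{pmatrix}1&c_i\sigma\\0&1\end{pmatrix},\qquad u=\begin{pmatrix}\theta-\tau\\1\end{pmatrix},\qquad z=\begin{pmatrix}1\\0\end{pmatrix}.$$
By Lemma 4.1,
$$\Phi(\theta):=\sum_{x\in\{0,1\}^\ell}|c^\top x-\tau+\theta|^p=2^\ell\rho_p^{\,p\ell}.$$

Fix an integer $m>p$. The function $j\mapsto|j|^p$ on $\mathbb Z$ is not a polynomial. Indeed, its values at positive integers would force $p$ to be an integer and the polynomial to be $j^p$, and its value at $-1$ would then force $p$ to be even. So there is $j_0\in\mathbb Z$, depending only on $p$, with
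$$\beta:=\sum_{i=0}^m(-1)^i\binom mi|j_0+i|^p\ne0.$$

The $m$-th derivative of $|y|^p$ is bounded on $|y|\ge1/2$. If $X$ is the number of solutions and $0<\eta\le1/(2(|j_0|+m))$, it follows that
$$\sum_{i=0}^m(-1)^i\binom mi\Phi\big((j_0+i)\eta\big)=\beta\eta^pX+O(2^\ell\eta^m),$$
with a constant depending only on $p$.

Take $\eta=2^{-C\ell}$, with an integer $C$ large enough that the error is below $|\beta|\eta^p/4$. The $m+1$ values of $\Phi$ are at most exponential in a polynomial of the input size. Knowing the corresponding p-radii to polynomially many bits of relative precision thus determines $X$ by rounding. ∎

### 4.3 Large exponents and the joint spectral radius

We use a standard consequence of the sparsification lemma [10] and of the usual linear-size reduction from 3-SAT to Subset Sum.

> Under rETH there are $C_0,\delta_0>0$ such that no bounded-error algorithm decides Subset Sum in time $O(2^{\delta_0\ell})$ on instances with $\ell$ items in which all integers have at most $C_0\ell$ bits.

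We create a gap by testing the equation $c^\top x=\tau$ modulo many primes. This is classical fingerprinting [13]. Its use for hardness of approximation is in the spirit of [1, 14].

**Lemma 4.2.** *Consider such an instance, with $\ell=kb$ large, and let $Q\ge2$. One can build $2^b$ matrices with 0–1 entries, of order $n$ with $Q\le n\le kQ^3$, in time polynomial in $2^b$, $n$ and $\ell$, such that under uniform switching:*

* *if there is a solution, then $\rho_\infty=Q^{1/k}$ and $\rho_p\ge(2^{-\ell/p}Q)^{1/k}$;*
* *if there is none, then $\rho_p\le\rho_\infty\le\ell^{2/k}$.*

*Proof.* Index the coordinates of $\mathbb R^D$ by the pairs $(P,y)$, where $P$ is one of the first $Q$ primes and $y\in\mathbb Z/P\mathbb Z$. Then $Q\le D\le Q^3$.

Split the items into $k$ groups of size $b$, and identify a label $\sigma$ with a subset of a group. Let $M_{i,\sigma}$ be the permutation matrix that adds to $y$ the sum of the items selected by $\sigma$ in group $i$. Let $u$ be the indicator vector of the pairs $(P,0)$, and $z$ that of the pairs $(P,\tau\bmod P)$.

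The cyclic lift has 0–1 entries, and $h(x)$ is the number of our primes that divide $c^\top x-\tau$. For a solution, $h=Q$. Otherwise $c^\top x-\tau$ is a nonzero integer with $O(\ell)$ bits, so $h\le\ell^2$ for $\ell$ large. Lemma 4.1 concludes. ∎

*Proof of Theorem 1.2, items 2 and 3.* For item 2, take $b=1$ and $Q=\ell^22^{\lceil3\ell/p\rceil}$. If there is no solution, both $\rho_p$ and $\rho_\infty$ are at most $\ell^{2/\ell}$. If there is one, both are at least $2^{2/p}\ell^{2/\ell}$. Since $2^{2/p}>1+1/p$, the stated approximation decides the instance.

Here $n\le2^{9\ell/p+O(\log\ell)}$. For $p$ large and $c=\delta_0/10$, the construction and an algorithm running in time $O(n^{cp})$ would together take time $O(2^{\delta_0\ell})$. This contradicts rETH.

For item 3, pad the instance with zeros so that $\ell=k^2$. Take $b=k$ and $Q=\ell^2\lceil2\Gamma\rceil^k$. There are $2^k\le n$ matrices, and the two cases of Lemma 4.2 are separated by a factor of at least $2\Gamma$. As $\log n=O_\Gamma(\sqrt\ell)$, we have $n^{c\log n}=2^{O_\Gamma(c\ell)}$, while the construction takes time $2^{O_\Gamma(\sqrt\ell)}$. For $c$ small, this contradicts rETH. ∎

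## 5 Example

The following system can be solved by hand. Consider uniform switching among $A_i=c\,u_ia_i^\top$ for $i=1,2,3$, where $c>0$ and
$$u_1=(1,0)^\top,\qquad u_2=(0,1)^\top,\qquad u_3=(-1,-1)^\top,$$
$$a_1=(1,-\tfrac12)^\top,\qquad a_2=(-\tfrac12,1)^\top,\qquad a_3=(-\tfrac12,-\tfrac12)^\top.$$
We have $a_i^\top u_i=1$, and $a_j^\top u_i=-\frac12$ for $j\ne i$. The p-form $F(x)=\sum_j|a_j^\top x|^p$ therefore satisfies
$$\mathcal LF=c^p\,\frac{1+2^{1-p}}3\,F.$$
It follows that $\rho_1=2c/3$ and $\rho_2=c/\sqrt2$, while $\rho_\infty=c$. For $c=1.45$ we get $\rho_1\approx0.967$ and $\rho_2\approx1.025$. The mean of $|x_t|$ decays, although the mean-square test fails.

Expanding $\mathcal L^tF$ gives $3^{t+1}$ rows, yet three rows describe the same function. Lemma 3.2 says that a collapse of this kind, to polynomially many rows, holds approximately for every system.

## 6 Conclusion

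The approximation of the p-radius has three regimes.

| Exponent | Algorithm | Obstruction |
|---|---|---|
| even integer | polynomial in the size and in $\log(1/r)$ (previously known) | degree $\Omega(p)$ under rETH |
| other rational $p>0$ | randomized, polynomial in the size and in $1/r$ | degree $\Omega(p)$ under rETH; #P-hard for $r$ in binary |
| $\infty$ | quasi-polynomial for fixed $r$ (previously known) | no polynomial-time constant-factor approximation under rETH |

The result is one of worst-case complexity: the polynomial bound is not optimized, and the algorithm has not been implemented. Sharper sampling rules [5] should reduce the number of rows. We do not know whether randomness can be avoided. The limit $p\to0$, which concerns the Lyapunov exponent [18], is not covered.

## References

[1] A. Abboud, A. Rubinstein, R. Williams. Distributed PCP theorems for hardness of approximation in P. *FOCS*, 2017.

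[2] B. Awerbuch, R. Kleinberg. Online linear optimization and adaptive routing. *J. Comput. System Sci.*, 2008.

[3] V. D. Blondel, Yu. Nesterov. Computationally efficient approximations of the joint spectral radius. *SIAM J. Matrix Anal. Appl.*, 2005.

[4] J. Bourgain, J. Lindenstrauss, V. Milman. Approximation of zonoids by zonotopes. *Acta Math.*, 1989.

[5] M. B. Cohen, R. Peng. $\ell_p$ row sampling by Lewis weights. *STOC*, 2015.

[6] M. J. Colbrook, G. Stepaniants. Numerical linear algebra, explained: twenty problem resolutions. arXiv:2611.40370, 2026.

[7] A. Dasgupta, P. Drineas, B. Harb, R. Kumar, M. W. Mahoney. Sampling algorithms and coresets for $\ell_p$ regression. *SIAM J. Comput.*, 2009.

[8] J. Epperlein, F. Wirth. The joint spectral radius is pointwise Hölder continuous. *Linear Algebra Appl.*, 2025.

[9] W. Feng, L. Liu, T. Liu. On deterministically approximating total variation distance. *SODA*, 2024.

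[10] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. System Sci.*, 2001.

[11] R.-Q. Jia. Subdivision schemes in $L_p$ spaces. *Adv. Comput. Math.*, 1995.

[12] R. M. Jungers, V. Yu. Protasov. Fast methods for computing the p-radius of matrices. *SIAM J. Sci. Comput.*, 2011.

[13] R. M. Karp, M. O. Rabin. Efficient randomized pattern-matching algorithms. *IBM J. Res. Develop.*, 1987.

[14] Karthik C. S., B. Laekhanukit, P. Manurangsi. On the parameterized complexity of approximating dominating set. *J. ACM*, 2019.

[15] S. Kiefer. On computing the total variation distance of hidden Markov models. *ICALP*, 2018.

[16] V. Kozyakin. The Berger–Wang formula for the Markovian joint spectral radius. *Linear Algebra Appl.*, 2014.

[17] M. Langberg, L. J. Schulman. Universal ε-approximators for integrals. *SODA*, 2010.

[18] H. Furstenberg, H. Kesten. Products of random matrices. *Ann. Math. Statist.*, 1960.

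[19] I. D. Morris. An inequality for the matrix pressure function and applications. *Adv. Math.*, 2016.

[20] I. D. Morris. Fast approximation of the p-radius, matrix pressure, or generalized Lyapunov exponent for positive and dominated matrices. *SIAM J. Matrix Anal. Appl.*, 2022.

[21] M. Ogura, V. M. Preciado, R. M. Jungers. Efficient method for computing lower bounds on the p-radius of switched linear systems. *Systems Control Lett.*, 2016.

[22] M. Philippe, R. Essick, G. Dullerud, R. M. Jungers. Stability of discrete-time switching systems with constrained switching sequences. *Automatica*, 2016; arXiv:1503.06984.

[23] V. Yu. Protasov. The generalized joint spectral radius. A geometric approach. *Izv. Math.*, 1997.

[24] V. Yu. Protasov. Extremal $L_p$-norms of linear operators and self-similar functions. *Linear Algebra Appl.*, 2008.

[25] G. Schechtman. More on embedding subspaces of $L_p$ in $\ell_r^n$. *Compositio Math.*, 1987.

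[26] J. N. Tsitsiklis, V. D. Blondel. The Lyapunov exponent and joint spectral radius of pairs of matrices are hard—when not impossible—to compute and to approximate. *Math. Control Signals Systems*, 1997.

[27] J. Vanneste. Estimating generalized Lyapunov exponents for products of random matrices. *Phys. Rev. E*, 2010.

[28] Y. Wang, N. Roohi, G. E. Dullerud, M. Viswanathan. Stability of linear autonomous systems under regular switching sequences. *IEEE CDC*, 2014.

[29] D.-X. Zhou. The p-norm joint spectral radius for even integers. *Methods Appl. Anal.*, 1998.

## Annex: Proof of Lemma 2.2

Expand $(X\pm Y)_q$ as a sum over the subsets $I\subset\{1,\dots,t\}$ of positions at which the factor $\pm Y$ is chosen. Call the corresponding term $P_{I,q}$.

If $I$ has $j$ elements, this term consists of $j$ factors $\pm Y$ and at most $j+1$ runs of factors $X$, of total length $t-j$. Use the submultiplicativity of the norm, and drop the requirement that consecutive pieces of the path meet at a common node. This gives
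$$\Big(\sum_q\pi_q\|P_{I,q}\|^p\Big)^{1/p}\le C^{j+1}\lambda^{t-j}\xi^j.$$

The functional $(P_q)_q\mapsto\big(\sum_q\pi_q\|P_q\|^p\big)^{s/p}$ is subadditive. Hence
$$[X\pm Y]_t^{\,s}\le\sum_{j=0}^t\binom tj\big(C^{j+1}\lambda^{t-j}\xi^j\big)^s=C^s\big(\lambda^s+(C\xi)^s\big)^t.\qquad∎$$
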